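\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Hecke-type multipliers of three mock theta functions]{All Hecke-type multipliers of three\\ third order mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mortenson showed that certain theta functions multiply Ramanujan's third order mock theta functions $\phi$, $\psi$, $\nu$ into Hecke-type double sums. We determine every modular form, of any weight and level, with this property. For each of the three functions these forms make up an explicit space of dimension $53$. In particular, $(q^k,q^{m-k},q^m;q^m)_\infty\psi(q)$ is a linear combination of Hecke-type double sums if and only if $m\le 8$ or $m=10$. On a further $23$ dimensions the product is a Hecke-type sum plus an explicit weight one cusp form, and we prove that the cusp form cannot be removed.
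\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

Throughout, $\tau$ lies in the upper half-plane, $e(z):=e^{2\pi iz}$, and $q^{\alpha}:=e(\alpha\tau)$. We write
\begin{gather*}
(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix),\qquad j(x;q):=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n,\qquad \vartheta(q):=\sum_{v\in\Z}q^{v^2},\\
J_{k,m}:=j(q^k;q^m),\quad \overline J_{k,m}:=j(-q^k;q^m),\quad J_m:=(q^m;q^m)_\infty,\quad \eta(\tau):=q^{1/24}J_1.
\end{gather*}
The Kronecker symbol $\left(\frac d\cdot\right)$ is denoted by $\chi_d$, and $\chi:=\chi_{-24}=\chi_{-3}\chi_8$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. The \emph{order} of a $q$-series is its least exponent.

A \emph{modular form} of weight $k\in\frac12\Z$ is a meromorphic function $\Theta$ on the upper half-plane such that $\Theta/\eta^{2k}$ is invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$. Up to a power of $q$, this covers all quotients of products of the $J_{k,m}$ and $\overline J_{k,m}$. In weight $k$ we put
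\[
(TF)(\tau):=F(\tau+1),\qquad (WF)(\tau):=(-2i\tau)^{-k}F\big(-\tfrac1{4\tau}\big),\qquad L:=WTW.
\]
The substitutions underlying $T$ and $L$ generate $\Gamma_0(4)/\{\pm1\}$. The words \emph{stable}, \emph{equivariant} and \emph{transform} refer to the group generated by $T$ and $L$.

\section{Introduction}

Three of Ramanujan's third order mock theta functions are
\[
\phi(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\psi(q):=\sum_{n\ge1}\frac{q^{n^2}}{(q;q^2)_n},\qquad
\nu(q):=\sum_{n\ge0}\frac{q^{n(n+1)}}{(-q;q^2)_{n+1}}.
\]
Building on a formula of Andrews \cite{A}, Mortenson \cite{M} proved that
\begin{align}
J_1\cdot(1+2\psi(q))&=\sum_{n\ge0}(-1)^nq^{2n^2+n}(1+q^{2n+1})\sum_{j=-n}^nq^{-\binom{j+1}2},\label{eq:psi}\\
J_1\cdot\nu(-q)&=\sum_{n\ge0}(-1)^nq^{2n^2+2n}\sum_{j=-n}^nq^{-\binom{j+1}2},\label{eq:nu}
\end{align}
and he found similar double sums for $\overline J_{1,4}\phi(q)$ and $\overline J_{1,4}\nu(q)$. He also observed that the two series in \cite[(1.14), (1.15)]{A} give the even and odd parts of $\phi$, so that
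\begin{equation}\label{eq:phi}
J_4\cdot\phi(q)=\sum_{n\ge0}q^{8n^2+2n}\big(1+q^{4n+1}-q^{8n+3}-q^{12n+6}\big)\sum_{j=-n}^n(-1)^jq^{-2j^2}.
\end{equation}
Garvan \cite{G} then obtained a double sum for every third order function from a two-variable identity. Chen and Wang \cite{CW} gave further representations of $\psi$ and $\nu$ and related them to those of \cite{A,M}. Recently Bradley-Thrush, Garvan, Kalita and Rolen \cite{BGKR} treated the multipliers $J_1^3$ and $J_4^3$, for which the double sums carry a linear weight.

Each of these results starts from a particular multiplier. Here we find all the multipliers that lead to Hecke-type double sums. We use the building block of Hickerson and Mortenson \cite{HM},
\[
f_{a,b,c}(x,y,q):=\sum_{\sg(r)=\sg(s)}\sg(r)(-1)^{r+s}x^ry^sq^{a\binom r2+brs+c\binom s2},
\]
where $\sg(r)$ is $1$ for $r\ge0$ and $-1$ for $r<0$.

\begin{definition}
A series is of \emph{Hecke type} if it is a finite $\mathbb C$-linear combination of series $q^{\alpha}f_{a,b,c}(x,y,q^{\kappa})$, in which $a,b,c$ are positive integers with $b^2>ac$, the numbers $\alpha$ and $\kappa>0$ are rational, and $x,y$ are roots of unity times rational powers of $q$. All the parameters may vary from term to term. We let $\M(F)$ be the set of modular forms $\Theta$, of any weight, for which $\Theta F$ is of Hecke type.
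\end{definition}

\noindent The condition $a,c>0$ excludes the degenerate sums that are Appell--Lerch series.

\begin{definition}
For a positive integer $N$, let $A_N$ be the space of functions $a:\Z\to\mathbb C$ with $a(x+N)=(-1)^Na(x)$, and put
\[
\Theta_{N,a}:=\frac12\sum_{x\in\Z}a(x)q^{2x^2/N}.
\]
If $8\mid N$, let $E_N$ consist of the $a\in A_N$ that vanish for even $x$ and depend only on $x^2\bmod N$. If precisely two of the prime powers exactly dividing $N$ exceed $2$, say $N_1$ and $N_2$, let $C_N$ be spanned by those functions
\[
(\pm1)^x\sin(2\pi j_1x/N_1)\sin(2\pi j_2x/N_2),\qquad j_1,j_2\in\Z,
\]
that lie in $A_N$.
\end{definition}

For $N<48$ these spaces are $E_8,E_{16},E_{24},E_{32},E_{40}$, of dimensions $1,2,2,4,3$, and
\[
\begin{array}{c|ccccccccccc|cccc}
N&12&15&20&21&24&28&30&33&35&40&42&36&39&44&45\\\hline
\dim C_N&1&2&2&3&3&3&4&5&6&6&6&4&6&5&8
\end{array}
\]
Our main result is

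\begin{theorem}\label{thm:main}
The set $\M(\phi(q))$ is a vector space of dimension $53$. It is spanned by the series $\Theta_{N,a}$ with
\begin{align*}
&a\in E_N,\quad N\in\{8,16,24,32,40\},\\
\text{or}\quad&a\in C_N,\quad N\in\{12,15,20,21,24,28,30,33,35,40,42\}.
\end{align*}
Moreover $\M(\psi(q))=\M(\nu(-q))=W\M(\phi(q))$.
\end{theorem}

The multipliers of $\phi$, $\psi$, $\nu$ in \cite{A,G,M} come from the three-dimensional part $C_{12}\oplus E_{16}$. For a single triple product the theorem gives

\begin{corollary}\label{cor:J}
Let $0<k<m$ be integers. Then $J_{k,m}\psi(q)$ is of Hecke type if and only if $m\le8$ or $m=10$. The same holds for $J_{k,m}\nu(-q)$. For example,
\begin{equation}\label{eq:example}
J_{2,5}\cdot\psi(q)=\frac12\sum_{n\in\Z}(-1)^{n+1}q^{n(5n+1)/2}\sum_{0<y<\frac34|10n+1|}\chi(y)q^{(1-y^2)/24}.
\end{equation}
\end{corollary}

\noindent Identities \eqref{eq:psi} and \eqref{eq:nu} are the case $m=3$.

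We now state the identities behind Theorem \ref{thm:main}, including those for the four spaces $C_{36},C_{39},C_{44},C_{45}$ that it omits. Put $\Phi:=q^{-1/24}\phi(q)$ and
\begin{equation}\label{eq:H}
Q(x,y):=\frac{2x^2}N-\frac{y^2}{24},\qquad
H_\lambda(w):=\frac14\sum_{x,y}\big(\sgn(y)-\sgn(y-\lambda x)\big)w(x,y)q^{Q(x,y)}.
\end{equation}
Here $\sgn(0)=0$, the slope $\lambda$ is rational with $Q(1,\lambda)>0$, and $w$ is periodic with $w(-x,-y)=-w(x,y)$. For $\lambda>0$ this is the sum of $wq^Q$ over $0\le y\le\lambda x$, and for $\lambda<0$ it is minus the sum over $\lambda x\le y\le0$. Boundary points have weight $\frac12$. These series are of Hecke type, by Lemma \ref{lem:cone} below.

Let $C_N^{\pm}$ be the subspace of $C_N$ on which $a(x+N/2)=\pm a(x)$, and let $E_N^\pm$ be the subspace of $E_N$ on which $a(x+N/4)=\pm a(x)$. Let $R_\lambda$ be the reflection preserving $Q$ that fixes the line $y=\lambda x$. Finally put $w_0(x,y):=a(x)\chi(y)$ and $n:=24N/(48-N)$.

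\begin{theorem}\label{thm:ids}
In each of the following cases, $\Theta_{N,a}\Phi=H_a+G_a$.

\smallskip\noindent
\textup{(i)} For the spaces of Table \ref{tab:1}, $H_a=H_\lambda(w_0)$ and $G_a=0$.

\smallskip\noindent
\textup{(ii)} For $E_{16}^-$, $C_{24}^+$, $E_{32}^-$, $E_{40}$, $C_{40}^+$, $C_{42}^\pm$ and $C_{44}$, we have $H_a=H_1(w_0)$ and
\begin{equation}\label{eq:G}
G_a=\frac12\,\vartheta_*\sum_{u>0}b(u)q^{u^2/n},
\end{equation}
with $b$ and $\vartheta_*$ as in Table \ref{tab:2}.

\smallskip\noindent
\textup{(iii)} For $C_{12}$, $C_{21}$, $C_{30}^+$ and $C_{39}$, write $a=\chi_{-3}a'$, where $a'$ has period prime to $3$. Then $H_a=\frac12\big(H_\lambda(w)+H_{\mu}(w)\big)$, where
\[
w(x,y)=2a'(x)\chi_8(y)[x\equiv y\bmod3]
\]
and $(\lambda,\mu)=(1,1)$, $(\frac{10}7,-\frac87)$, $(1,-\frac45)$, $(1,-\frac{14}{13})$ respectively. For the first two spaces $G_a=0$. For the last two, $G_a$ is given by \eqref{eq:G} and Table \ref{tab:2}.

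\smallskip\noindent
\textup{(iv)} For $C_{36}$ and $C_{45}$, let $s=-1$ and $s=1$ respectively. Let $a=a_3a'$, where $a_3$ is odd with period $9$ and $a'$ has period prime to $3$. Then $H_a=\frac23H_1(w_0+w_0\circ R_1)$ and
\[
G_a=\frac13\sum_{u>0}\sum_{v\in\Z}a'(u)\chi_{-4}(u)(-1)^v\omega(u,v)q^{u^2/n+v^2/3},
\]
where
\[
\omega(u,v):=\begin{cases}\cos(2\pi v/3)\,\chi_{-3}(u)\,a_3\big((1-3sv^2)u\big)&\text{if }3\nmid u,\\
-s\,a_3(3)\cos(2\pi u/9)\,[3\nmid v]&\text{if }3\mid u.\end{cases}
\]
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cc|lccl}
space&$\lambda$&$R_\lambda(x,y)$&sign&$y\le$&points\\\hline
$E_8$&$2$&$(5x-2y,\ 12x-5y)$&$+$&4&none\\
$C_{15}$&$8/5$&$(9x-5y,\ 16x-9y)$&&6&none\\
$E_{16}^+$&$3/2$&$(7x-4y,\ 12x-7y)$&$+$&6&none\\
$C_{20}$&$3/2$&$(31x-20y,\ 48x-31y)$&$-$&13&$(5,7)$\\
$E_{24},\,C_{24}^-$&$4/3$&$(17x-12y,\ 24x-17y)$&$+$&9&$(4,5)$\\
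$C_{28}$&$9/7$&$(55x-42y,\ 72x-55y)$&$-$&18&$(4,5)$\\
$C_{30}^-$&$6/5$&$(19x-15y,\ 24x-19y)$&$+$&10&$(6,7)$\\
$E_{32}^+$&$6/5$&$(49x-40y,\ 60x-49y)$&$+$&16&$(6,7)$\\
$C_{33}$&$6/5$&$(199x-165y,\ 240x-199y)$&$-$&34&$(5,5),(6,7),(11,13),(16,19)$\\
$C_{35}$&$8/7$&$(41x-35y,\ 48x-41y)$&$+$&15&$(5,5)$\\
$C_{40}^-$&$12/11$&$(241x-220y,\ 264x-241y)$&$-$&37&$(5,5),(7,7),(12,13),(23,25)$
\end{tabular}
\medskip
\caption{Case (i). The last four columns are explained in Section \ref{sec:ids}.}\label{tab:1}
\end{table}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cccc|cc}
space&$n$&$b$&$\vartheta_*$&$2$-part&$3$-part\\\hline
$E_{16}^-$&12&$a\chi_{24}$&$\vartheta(q)$&$3/4$&$1/3$\\
$C_{24}^+$&24&$a\chi_8$&$\vartheta(q)$&$3/8$&$2/3$\\
$C_{30}^+$&40&$a'\chi_{-8}$&$\vartheta(q)$&$5/8$&$0$\\
$E_{32}^-$&48&$a\chi_{12}$&$\vartheta(q)$&$(j^2-6)/16$&$1/3$\\
$C_{39}$&104&$a'\chi_{-4}$&$\vartheta(q)$&$1/2$&$0$\\
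$E_{40}$&120&$a\chi_{12}$&$\vartheta(-q^2)$&$5/8$&$1/3$\\
$C_{40}^+$&120&$a\chi_{24}$&$\vartheta(q)$&$7/8$&$1/3$\\
$C_{42}^+$&168&$a\chi_8$&$\vartheta(q)$&$5/8$&$2/3$\\
$C_{42}^-$&168&$a\chi_8$&$\vartheta(-q)$&$7/8$&$2/3$\\
$C_{44}$&264&$a\chi_{12}$&$\vartheta(q)$&$0$&$1/3$
\end{tabular}
\medskip
\caption{The forms \eqref{eq:G}. The last two columns are explained in Section \ref{sec:ids}.}\label{tab:2}
\end{table}

The functions $a$ in Theorem \ref{thm:ids} span every $E_N$ and $C_N$ with $N<48$, so we have $76$ independent identities. The bound $N<48$ says that $\Theta_{N,a}$ more than cancels the poles of $\Phi$. This is necessary for a Hecke-type representation, but it is not sufficient, because $G_a$ must also be of Hecke type. That last condition depends on ideal class characters of an imaginary quadratic order. It holds for $C_{42}$ because $168$ is one of Euler's idoneal numbers, and it fails for $C_{36},C_{39},C_{44},C_{45}$.

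Our main tool is Zwegers' completion of indefinite theta series \cite{Zw}. Reflection symmetry at the edges of a cone was used by Polishchuk \cite{P} to obtain modularity. The method of cancelling the poles of a mock theta function with a theta function, and then comparing a few coefficients of vector-valued forms, is used in weight two in \cite{IRR,BGKR}. Our descent on $N$ is in the spirit of Serre and Stark \cite{SS}.

Section \ref{sec:prelim} collects what we need about theta functions, double sums, the three mock theta functions, and forms of weight one. Theorem \ref{thm:ids} is proved in Section \ref{sec:ids}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Corollary \ref{cor:J} in Section \ref{sec:cor}. The finite checks are small enough to do by hand.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of theta functions}

A \emph{test function} on $\Q^d$ is a function that is supported on a lattice and periodic under a lattice. Periodic functions on $\Z^d$ are extended by zero. A \emph{unary theta function} is a finite sum of series $\sum_xa(x)q^{tx^2}$, with $a$ a test function and $t$ a positive rational number. The Fourier transform
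\[
w^*(\xi):=\lim_{X\to\infty}X^{-d}\sum_{0\le x_i<X}w(x)e(-\xi\cdot x)
\]
of a test function is again a test function. We call the points of its support the \emph{frequencies} of $w$. Given a rational form $Q=\sum x_i^2/D_i$, put $Q^*:=\sum D_i\xi_i^2$ and define
\begin{equation}\label{eq:weil}
Tw:=e(Q)w,\qquad (Lw)^*:=e(Q^*)w^*.
\end{equation}
These are operators of the Weil representation, and they commute with the rational isometries of $Q$. If $Q$ is positive definite, Poisson summation shows that $W$ takes $\sum wq^Q$ to a constant multiple of $\sum w^*q^{Q^*}$. Hence $w\mapsto\sum wq^Q$ is equivariant.

For the form $2x^2/N$, the operators $T$ and $L$ act unitarily on $A_N$. We embed $A_N$ in $A_{Nm^2}$ by $a\mapsto a(\cdot/m)$. This respects $T$, $L$ and $\Theta_{N,a}$, and it shows that every unary theta function is a sum of series $\Theta_{N,a}$. We put $A_N=0$ if $N\notin\Z$.

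The products $(-1)^{Nx}\prod_{p\mid N}a_p(x)$ identify $A_N$ with $\bigotimes_pA_{N,p}$, where $A_{N,p}$ is the space of functions modulo the power of $p$ exactly dividing $N$. Up to a scalar, each of $T$ and $L$ is a tensor product of operators on the $A_{N,p}$ of $p$-power order. Up to scalars these local operators are powers of $T$ and $L$. So the algebra generated by $T$ and $L$ is the tensor product of the local algebras.

The sign change $\sigma_p:a_p(x)\mapsto a_p(-x)$ commutes with $T$ and $L$. So does translation by $N/2$ if $2\mid N$, and translation by $N/4$ if $8\mid N$. If $8\mid N$, so does multiplication by $(-1)^x$ on the functions of period $N/2$. Now $C_N$ is a joint eigenspace of the $\sigma_p$. The space $E_N$ consists of the functions of period $N/2$ that are supported on odd integers and fixed by every $\sigma_p$. Therefore all the spaces in Theorem \ref{thm:ids} are stable.

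\begin{lemma}\label{lem:support}
Let $N$ be a positive rational number, and use the form $2x^2/N$. If $a$ and $La$ are both supported on $\Z$, then $a\in A_N$.
\end{lemma}

\begin{proof}
Corresponding to the factorization $\frac{\tau}{1-4\tau}=-\frac14-\frac1{16(\tau-1/4)}$, the value $(La)(x')$ is a nonzero multiple of $\tilde a^*(-x'/N)$, where $\tilde a(x):=a(x)e(-x^2/2N)$. So the frequencies of $\tilde a$ lie in $N^{-1}\Z$. They also form a union of cosets of $\Z$. If $a\neq0$, it follows that $N\in\Z$ and that $\tilde a$ has period $N$. This says that $a(x+N)=(-1)^Na(x)$.
\end{proof}

\begin{lemma}\label{lem:descent}
If $a\in A_N$ is even and all its transforms vanish at $x=1$, then $a\in\sum_{p\mid N}A_{N/p^2}$.
\end{lemma}

\begin{proof}
Let $u$ be prime to $2N$. By the classical transformation law \cite[Proposition 2.1]{Sh}, a matrix congruent to $\operatorname{diag}(u,u^{-1})$ modulo a sufficiently high power of $2N$ acts on $A_N$ as a nonzero scalar times the substitution $x\mapsto u^{\pm1}x$. Since $a$ is even, its transforms therefore vanish at every integer prime to $N$.

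Let $M_p\subseteq A_{N,p}$ be the module over the local algebra generated by the functions supported on units. We have shown that $a$ is orthogonal to $\bigotimes_pM_p$. Hence $a$ lies in the sum of the spaces $M_p^\perp\otimes\bigotimes_{p'\ne p}A_{N,p'}$. Each of these is stable and consists of functions supported on $p\Z$. By Lemma \ref{lem:support} it lies in $A_{N/p^2}$.
\end{proof}

We use the valence formula in the following form.

\begin{lemma}\label{lem:valence}
Let $F_1,\dots,F_r$ be holomorphic functions such that $T$ and $L$ act in weight one on $(F_1,\dots,F_r)$ by unitary matrices. Suppose that the $F_i$ are bounded at the cusps $0$ and $\frac12$, and have order greater than $\frac12$ at $\infty$. Then every $F_i$ is zero.
\end{lemma}

\begin{proof}
The weight one form $\eta(4\tau)^4/\eta(2\tau)^2$ has order $\frac12$ at $\infty$ and no other zero on $X_0(4)$. Hence $|\eta(2\tau)^2/\eta(4\tau)^4|^2\sum|F_i|^2$ is a bounded subharmonic function on $X_0(4)$ with its cusps removed. Such a function is constant, and this one tends to $0$ at $\infty$.
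\end{proof}

\subsection{Properties of Hecke-type double sums}

Definition \eqref{eq:H} makes sense for any rational form $Q=x^2/D-y^2/D'$ with $D,D'>0$ and any odd test function $w$. A \emph{cone sum} is a finite sum of such series $H_\lambda(w)$, in which $Q$ may vary. Its exponents are all positive.

\begin{lemma}\label{lem:cone}
Every cone sum is of Hecke type. Every series of Hecke type is a finite sum $\sum_{\beta\in\Q}q^\beta(H^{(\beta)}+U^{(\beta)})$, with $H^{(\beta)}$ a cone sum and $U^{(\beta)}$ a unary theta function.
\end{lemma}

\begin{proof}
Complete the square to write the exponent in $f_{a,b,c}$ as $Q(r+r_0,s+s_0)+\beta$. Then replace $\frac12(\sg(r)+\sg(s))$ by $\frac12(\sgn(r+r_0)+\sgn(s+s_0))$. The change is a finite combination of sums over complete lines, each of which is a power of $q$ times a unary theta function. The new sum sees only the odd part of its periodic coefficient. In orthogonal coordinates whose first axis is an edge of the cone, it is $q^\beta$ times a cone sum.

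Conversely, split $H_\lambda(w)$ into cosets of the lattice spanned by two periods of $w$ along the edges of the cone, and reverse this computation. The sums over lines are of Hecke type because $j(x;q^a)=f_{a,b,c}(x,y,q)+yf_{a,b,c}(q^bx,q^cy,q)$; see \cite[Section 6]{HM}.
\end{proof}

Split $Q=Q_+-Q_-$ along the line $y=\lambda x$ and its orthogonal complement, and put
\[
S_\lambda(w;\tau,z):=\frac i4\sum_{x,y}\sgn(y-\lambda x)\sqrt{2Q_-}\;w(x,y)\,e(Q_+\tau+Q_-z).
\]
This is a finite sum of products $\theta(\tau)g(z)$, where $\theta$ is a unary theta function and $g$ is a unary cusp form of weight $\frac32$. We note that
\begin{equation}\label{eq:kernel}
S_\lambda(w)=0\ \text{ if }w\circ R_\lambda=w,\qquad S_0(w)\text{ depends only on the part of $w$ odd in $y$}.
\end{equation}
The \emph{kernel} of $H=H_\lambda(w)$ is $S:=S_0(w)-S_\lambda(w)$, and its \emph{completion} is
\begin{equation}\label{eq:completion}
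\widehat H(\tau):=H(\tau)+\int_{-\bar\tau}^{i\infty}\frac{S(\tau,z)}{\sqrt{-i(z+\tau)}}\,dz.
\end{equation}
We extend both notions additively to cone sums, each taken with a given expression. Applying $\partial/\partial\bar\tau$ shows that a function of the form \eqref{eq:completion} determines $S$, and hence $H$. In this notation, the results of \cite[Chapter 2 and Propositions 4.2, 4.3]{Zw} read as follows.

\begin{theorem}[Zwegers]\label{thm:zw}
The function $\widehat H_\lambda(w)$ has weight one on a congruence subgroup and tends to $0$ at every cusp. Replacing $\tau$ by $\tau+r$, with $r\in\Q$, replaces $w$ by $e(rQ)w$. Up to a nonzero constant independent of $w$, the function $W\widehat H_\lambda(w)$ is $\widehat H_{-\lambda D/D'}(w^*)$, formed with $Q^*$. In particular, $w\mapsto\widehat H_\lambda(w)$ is equivariant.
\end{theorem}

\subsection{The third order mock theta functions in terms of cone sums}

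Alongside $\Phi$, put $\Psi:=q^{-1/24}\psi(q)$ and $\Upsilon:=q^{1/3}\nu(-q)$. Transformation laws for these functions go back to Watson \cite{Wa}. We derive the version we need from \eqref{eq:psi}--\eqref{eq:phi}.

\begin{proposition}\label{prop:mock}
Each $F\in\{\Phi,\Psi,\Upsilon\}$ has a completion
\[
\widehat F=F+\int_{-\bar\tau}^{i\infty}\frac{g_F(z)}{\sqrt{-i(z+\tau)}}\,dz
\]
of weight $\frac12$, where $g_F$ is a nonzero unary cusp form of weight $\frac32$, and
\[
g_\Phi(z)=\frac{i}{\sqrt{12}}\sum_{y>0}\chi(y)\,y\,e(y^2z/24).
\]
The operator $W$ takes $\widehat\Phi(\tau)$ and $\widehat\Phi(\tau+\frac12)$ to nonzero multiples of $\widehat\Psi$ and $\widehat\Upsilon$ respectively. Moreover $T\widehat\Phi=L\widehat\Phi=e(-\frac1{24})\widehat\Phi$.
\end{proposition}

\begin{proof}
Let $\langle w\rangle$ be the sum of $w(X,Y)q^{(X^2-Y^2)/8}$ over $|Y|\le X/2$, with weight $\frac12$ on the boundary. Put $d(Y):=[8\mid Y]-[8\mid Y-4]$. Identities \eqref{eq:phi}, \eqref{eq:psi} and \eqref{eq:nu} become
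\begin{align*}
\eta(4\tau)\Phi&=\langle\chi_{-8}(X)d(Y)\rangle,& 2\eta\Psi&=\langle\chi_{-8}(X)[2\nmid Y]\rangle,\\
\eta(4\tau)q^{-1/24}\phi(-q)&=\langle\chi_{-4}(X)d(Y)\rangle,& \eta\Upsilon&=\langle\chi_{-4}(X/2)[2\nmid Y]\rangle.
\end{align*}
For $\Psi$ we take $X=4n+1,4n+3$ and $Y=2j+1$. The right side of \eqref{eq:psi} then exceeds the cone sum by $\sum_{n\ge0}(-1)^n(q^{n(3n+1)/2}-q^{(n+1)(3n+2)/2})=J_1$.

In the first sum put $Y=4j$, $x=X-2j$, $y=X-8j$, and combine $j$ with $-j$. With $N=12$ this gives
\begin{equation}\label{eq:twelve}
\eta(4\tau)\Phi=H_1(w),\qquad w=2\chi_{-4}(x)\chi_8(y)[x\equiv y\bmod3].
\end{equation}
The reflection $R_1$ is $j\mapsto-j$, so it fixes $w$. The part of $w$ odd in $y$ is $\chi_{12}(x)\chi(y)$. By \eqref{eq:kernel} the kernel is $\eta(4\tau)g_\Phi(z)$, which gives the completion of $\Phi$.

For the form $(X^2-Y^2)/8$, the operator $W$ acts on functions on $(\Z/8\Z)^2$ as a multiple of the finite Fourier transform, and it keeps the cone. So it takes the completions in the left column to multiples of those in the right column. It also takes $\eta(4\tau)$ to a multiple of $\eta(\tau)$. Hence the kernels on the right have the form $\eta(\tau)g(z)$, and the claims about $\Psi$ and $\Upsilon$ follow. Finally, $T$ multiplies both $\widehat\Phi$ and $\widehat\Psi$ by $e(-\frac1{24})$, and $L=WTW$.
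\end{proof}

Next we show that any Hecke-type representation comes from an identity between completions.

\begin{proposition}\label{prop:rigid}
\textup{(a)} Let $F\in\{\Phi,\Psi,\Upsilon\}$ and $0\ne\Theta\in\M(F)$. Then $\Theta$ is a unary theta function of weight $\frac12$, and $\Theta\widehat F$ is the completion of a cone sum.

\textup{(b)} A modular form of weight one and of Hecke type is a cone sum with zero kernel.
\end{proposition}

\begin{proof}
Let $\Theta$ have weight $k$, and use Lemma \ref{lem:cone} to write
\begin{equation}\label{eq:shift}
\Theta F=\sum_\beta q^\beta\big(H^{(\beta)}+U^{(\beta)}\big).
\end{equation}
Choose a subgroup $\Gamma$ of finite index that fixes $\Theta/\eta^{2k}$, $\widehat F/\eta$ and all the $\widehat H^{(\beta)}/\eta^2$ and $U^{(\beta)}/\eta$, and on which $\eta^2$ has trivial multiplier. Let $\gamma\in\Gamma$ have lower row $(c,d)$ with $c\ne0$. Put $\kappa(\tau):=\eta(\gamma\tau)/\eta(\tau)$, so that $\kappa^2=c\tau+d$. The usual change of variable in \eqref{eq:completion} gives, for $H=H^{(\beta)}$ with kernel $S$,
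\begin{equation}\label{eq:period}
\frac{H(\gamma\tau)}{\kappa^2}=H+\int_{d/c}^{i\infty}\frac{S(\tau,z)\,dz}{\sqrt{-i(z+\tau)}},\qquad
\frac{F(\gamma\tau)}{\kappa}=F+\int_{d/c}^{i\infty}\frac{g_F(z)\,dz}{\sqrt{-i(z+\tau)}}.
\end{equation}
Replace $\tau$ by $\tau+m$, where $m\to\infty$ through multiples of a common period. Then $\gamma(\tau+m)\to\gamma\infty$ and $|\kappa|\to\infty$. The first integral, multiplied by $\sqrt{-im}$, tends to $P(d/c)$, where $P(r):=\int_r^{i\infty}S(\tau,z)\,dz$. The second behaves in the same way.

Since $S(\tau,z)=O((\operatorname{Im}z)^{-3/4})$, the holomorphic function $P$ is continuous up to the real line. The points $d/c$ are dense in $\mathbb R$, as are the points $\gamma\infty$. Hence:
\begin{equation}\label{eq:inj}
\text{if an integral as in \eqref{eq:period} vanishes for all $\gamma$ and $\tau$, then its numerator is zero.}
\end{equation}

Evaluating \eqref{eq:shift} at $\gamma(\tau+m)$ gives
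\[
\kappa^{2k+1}\Theta\cdot(F+o(1))=\sum_\beta\big(e(\beta\cdot\gamma\infty)+o(1)\big)\Big(\kappa^2\big(H^{(\beta)}+o(1)\big)+\kappa U^{(\beta)}\Big).
\]
Comparing growth shows that $k\le\frac12$. Suppose that $k<\frac12$. Then $\sum_\beta e(\beta r)H^{(\beta)}=0$ for a dense set of real $r$, so every $H^{(\beta)}$ is zero. Drop these terms from \eqref{eq:shift} and repeat the argument. If $k<0$ we get $\Theta F=0$. If $k=0$ we get $\Theta F=U^{(0)}$, so that $g_F=0$ by \eqref{eq:period} and \eqref{eq:inj}. Both are impossible.

Thus $k=\frac12$, and $\Theta F=\sum_\beta e(\beta r)H^{(\beta)}$ for a dense set of $r$. Hence $\Theta F=H^{(0)}$. By \eqref{eq:period} and \eqref{eq:inj}, the kernel of $H^{(0)}$ is $\Theta(\tau)g_F(z)$. Fixing $z$ with $g_F(z)\ne0$ shows that $\Theta$ is a unary theta function. This proves (a). The same argument, with a weight one form in place of $\Theta F$, proves (b).
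\end{proof}

\subsection{Weight one forms of Hecke type}

Let $m$ be a positive even integer and $\mathcal O:=\Z[\sqrt{-m}]$. Let $\epsilon$ be a character of $(\mathcal O/m\mathcal O)^\times$ with $\epsilon(-1)=1$, extended by zero. There are $h=h(-4m)$ characters $\Xi$ of the group of fractional ideals prime to $m$ that satisfy $\Xi(\alpha\mathcal O)=\epsilon(\alpha)$. Put $\Xi^-(\mathfrak a):=\Xi(\mathfrak a)/\Xi(\bar{\mathfrak a})$.

\begin{lemma}\label{lem:CM}
Suppose that $G:=\frac12\sum_{\alpha\in\mathcal O}\epsilon(\alpha)q^{\alpha\bar\alpha}$ is a cusp form. Then $G$ is of Hecke type if and only if $(\Xi^-)^2=1$ for every $\Xi$.
\end{lemma}

\begin{proof}
We use standard facts on dihedral forms \cite[\S7]{Se}. The series $\theta_\Xi:=\sum_{(\mathfrak a,m)=1}\Xi(\mathfrak a)q^{\mathrm N\mathfrak a}$ is a weight one eigenform for almost all Hecke operators $T_\ell$. It is attached to the odd Galois representation $\rho$ induced from $\Xi$, whose projective image is dihedral of order $2\operatorname{ord}(\Xi^-)$. If $\Xi^-=1$, then $\rho$ is reducible. If $\Xi^-$ has order $2$, then $\rho$ is induced from three quadratic fields, one of which is real. If the order is larger, then $\rho$ is induced only from $\Q(\sqrt{-m})$.

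We have $G=h^{-1}\sum_\Xi\theta_\Xi$, and each $\theta_\Xi$ begins with $q$. So the eigenvalue system of every $\theta_\Xi$ occurs in $G$. As $G$ is cuspidal, no $\Xi^-$ is trivial.

Suppose that $\Xi^-$ has order $2$. Then $\theta_\Xi=\sum_{(\mathfrak b,m)=1}\Xi'(\mathfrak b)q^{\mathrm N\mathfrak b}$, where $\Xi'$ is a ray class character of a real quadratic field ramified at exactly one real place. Following Hecke \cite{He}, write the ideals of one narrow class as $\beta\mathfrak c^{-1}$, with $\beta\in\mathfrak c$ in a fundamental cone for the totally positive units. The finite part of $\Xi'$ is an odd periodic function of $\beta$. Hence $\theta_\Xi$ is a cone sum. This proves sufficiency.

Conversely, let $G$ be of Hecke type. By Proposition \ref{prop:rigid}(b) it is a cone sum with zero kernel. Write $G=\sum_\Delta G_\Delta$, grouping terms by the class $\Delta$ of $DD'$ modulo squares. The kernel of $G_\Delta$ is a sum of products $\theta(\tau)g(z)$ whose exponents lie in square classes $t$ and $t\Delta$. Nonzero theta series from distinct square classes are linearly independent, so each $G_\Delta$ has zero kernel. After rescaling $\tau$, all the $G_\Delta$ therefore lie in one space $M_1(\Gamma_1(M))$, and we may take the forms $Q$ to be integral on the summation lattices.

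Fix $r\ge1$ and let $\ell$ be a large prime. The coefficient of $q^r$ in $T_\ell G_\Delta$ is that of $q^{\ell r}$ in $G_\Delta$. It vanishes if $\ell$ is inert in $\Q(\sqrt\Delta)$, since $Q$ is then anisotropic modulo $\ell$. It also vanishes if $\Delta$ is a square, since $Q$ is then a product of two rational linear forms of comparable size on the cone. A form in $M_1(\Gamma_1(M))$ is determined by a bounded number of such coefficients. So $T_\ell G_\Delta=0$ for all large $\ell$ in these cases.

The eigenvalue system of $\theta_\Xi$ occurs in some $G_\Delta$. Hence the trace of $\rho$ vanishes at almost all primes inert in some real quadratic field. By Chebotarev's theorem $\rho$ is induced from that field, so $\Xi^-$ has order $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:ids}}\label{sec:ids}

The case $N=12$ is \eqref{eq:twelve}, and we exclude it. In case (iv) we extend $a\mapsto G_a$ linearly to $C_N$. Let $w$ be the coefficient function of $H_a$. Thus $w=w_0$ in (i) and (ii), and $w=\frac23(w_0+w_0\circ R_1)$ in (iv). Put
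\[
F_a:=\Theta_{N,a}\widehat\Phi-\widehat H_a-G_a.
\]
The functions $\widehat\Psi$ and $\widehat\Upsilon$ tend to $0$ at $\infty$. By Proposition \ref{prop:mock} and Theorem \ref{thm:zw}, $F_a$ is therefore bounded at the cusps $0$ and $\frac12$. We prove three claims.
\begin{enumerate}
\item[(A)] The kernel of $H_a$ is $\Theta_{N,a}(\tau)g_\Phi(z)$. Hence $F_a=\Theta_{N,a}\Phi-H_a-G_a$ is holomorphic.
\item[(B)] $TF_a=e(-\frac1{24})F_{Ta}$ and $LF_a=e(-\frac1{24})F_{La}$.
\item[(C)] $F_a$ has order greater than $\frac12$.
\end{enumerate}
The theorem then follows by applying Lemma \ref{lem:valence} to an orthonormal basis of each space.

\subsection{Proof of (A)}

By \eqref{eq:kernel}, it suffices to show that the part of $w$ odd in $y$ is $w_0$, and that $w$ is fixed by the reflections in the slanted edges. As reflections are involutions, it is enough to check invariance at points of the support.

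In case (i), the reflections are listed in Table \ref{tab:1}. On the support, $R_\lambda$ multiplies both $a(x)$ and $\chi(y)$ by the sign shown. The exception is $C_{15}$. There $R_\lambda$ interchanges $x$ and $y$ modulo $3$, fixes $\chi_8(y)$, and changes the sign of both $(-1)^x$ and the factor of $a$ modulo $5$.

In case (ii) we have
\[
R_1(x,y)=(x,y)+\frac{x-y}{48-N}\,(2N,96).
\]
For $N=16,24,32,40,44$ we may write $x=y+2t$ on the support, and the added vector is $t$ times $(2,6)$, $(4,8)$, $(8,12)$, $(20,24)$, $(44,48)$ respectively. For $N=16$ this preserves $xy$ modulo $8$ and $y$ modulo $3$. For $N=32$ it multiplies both $a(x)$ and $\chi(y)$ by $(-1)^t$. For $N=40,44$ it is a period of $w_0$. For $N=24,42$ the reflection interchanges $x$ and $y$ modulo $3$ and fixes the other factors.

In case (iii), the odd part is $w_0$ because
\[
[x\equiv y\bmod 3]-[x\equiv-y\bmod 3]=\chi_{-3}(x)\chi_{-3}(y).
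\]
With $x=y+3t$, the images $(x',y')$ of $(x,y)$ are
\[
\begin{array}{c|cc}
N&R_\lambda&R_\mu\\\hline
21&(6y+53t,\ 9y+80t)&(6y+11t,\ -9y-16t)\\
30&(y+13t,\ y+16t)&(4y+7t,\ -5y-8t)\\
39&(y+29t,\ y+32t)&(64y+101t,\ -71y-112t).
\end{array}
\]
All six satisfy $x'\equiv y'\pmod3$. The two with $\lambda=1$ fix $a'(x)$ and $\chi_8(y)$, while $R_{-4/5}$ negates both. For odd $y$ the other three fix $\chi_8(y)$, change the parity of $x$, and negate $x$ modulo $N/3$. Thus they also fix $a'(x)$.

In case (iv), $w$ is fixed by $R_1$ by construction. The reflection fixes $a'(x)\chi_8(y)$, and it takes $a_3(x)\chi_{-3}(y)$ to
\[
B(x,y):=a_3\big(x+3s(x-y)\big)\chi_{-3}(-x-y).
\]
We have $B(x,1)-B(x,-1)=a_3(x)$. This is immediate if $3\nmid x$, and it follows from $a_3(0)+a_3(3)+a_3(6)=0$ if $3\mid x$. So the odd part of $w_0\circ R_1$ is $\frac12w_0$, and that of $w$ is $w_0$.

\subsection{Proof of (B)}

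We treat the three terms of $F_a$ separately. The first is covered by Proposition \ref{prop:mock}. By the $p$-part of a rational number we mean its component in $\Z[1/p]/\Z\subset\Q/\Z$. For example, $-\frac1{24}$ has $2$-part $\frac58$ and $3$-part $\frac13$.

Consider $\widehat H_a$. The frequencies of $\chi$ are the $j/24$ with $(j,6)=1$. So for the form $-y^2/24$, both $T$ and $L$ multiply $\chi$ by $e(-\frac1{24})$. Since $R_1$ commutes with $T$ and $L$, Theorem \ref{thm:zw} settles cases (i), (ii) and (iv). In case (iii) we have $N\equiv3\pmod9$. Then $Q$ and $Q^*$ have zero $3$-part on the supports and frequencies of both $w$ and $w_0$, and these two functions have the same factors away from $3$. So this case follows too.

Consider $G_a$, and first the operator $T$. Suppose that $a$ is supported on a set where $Q(x,1)$ is constant modulo $1$. We need the exponents of $G_a$ to lie in that class. For \eqref{eq:G} this holds because $u^2/n=Q(u,u)$, where $u$ is odd and, except in case (iii), prime to $3$. In case (iii) the $3$-parts are zero. In case (iv) the same argument applies away from $3$. Modulo $9$, the integer $nQ(x,1)$ is $x^2$ if $3\nmid x$ and $3s$ if $3\mid x$, while $n(u^2/n+v^2/3)\equiv u^2+3sv^2$. The last expression is $((1-3sv^2)u)^2$ if $3\nmid u$, and is $3s$ if $3\mid u$ and $3\nmid v$. This matches the definition of $\omega$.

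For $L$, suppose that $N\xi^2/2-\frac1{24}$ is constant modulo $1$ on the frequencies $\xi$ of $a$. By \eqref{eq:weil}, we need the dual form of $G_a$ to take the same value modulo $1$ on the frequencies of its coefficient function. We compare $p$-parts.

For $p\ge5$, the functions of $x$ and $u$ have the same factor at $p$, and $n\equiv N/2\pmod{p^2}$ if $p\mid N$. For \eqref{eq:G}, the $2$-part and $3$-part common to both sides are listed in Table \ref{tab:2}. To verify them, note that the frequencies of a primitive character of conductor $f$ have exact denominator $f$, and that $\vartheta(q)$, $\vartheta(-q)$, $\vartheta(-q^2)$ contribute $0$, $\frac14$, $\frac18$. For example, the $2$-parts for $E_{40}$ are $0+\frac58$ and $\frac{120}{16}+\frac18$. For $E_{32}^-$ the frequencies of $a$ are $\pm j/16$ with $j$ odd, and the required congruence is $j^2-6\equiv3(j\pm4)^2\pmod{16}$.

In case (iv), both $2$-parts are $\frac34$ for $N=36$, and both are $\frac14$ for $N=45$. At $3$, take $a_3(x)=\sin(2\pi jx/9)$ with $1\le j\le4$, and write $\cs(z):=\cos(2\pi z/9)$. From $\sqrt3\,\chi_{-3}(u)\sin(2\pi u/9)=\cs(2u)-\cs(4u)$, and from $\cs(u)+\cs(2u)+\cs(4u)=0$ for $3\nmid u$, we obtain
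\[
\sqrt3\,\omega(u,v)=\begin{cases}
\chi_{-3}(j)\big(\cs(2ju)-\cs(4ju)\cs(3v)\big)&\text{if }j\ne3,\ N=36,\\
\chi_{-3}(j)\big(\cs(2ju)\cs(3v)-\cs(4ju)\big)&\text{if }j\ne3,\ N=45,\\
\big(1-\cs(3u)\big)\cs(3v)&\text{if }j=3.
\end{cases}
\]
The condition on a frequency $(k/9,l/3)$ of $\omega$ is $8k^2+3l^2\equiv2j^2+3\pmod9$ for $N=36$, and $4k^2+3l^2\equiv7j^2+3\pmod 9$ for $N=45$. Every displayed term satisfies it.

\subsection{Proof of (C)}

We write $\equiv$ for equality of the terms with exponent at most $\frac12$. Only the constant term of $\phi$ matters, so
\[
\Theta_{N,a}\Phi\equiv\sum_{x>0}a(x)q^{Q(x,1)}.
\]
For $x>0$, the condition $Q(x,y)\le\frac12$ reads $x\le\sqrt{N(y^2+12)/48}$.

In case (i) we have $\lambda>1$, so the terms of $H_a$ with $y=1$ cancel the sum above. The other terms have $y\ge5$, $(y,6)=1$ and $y/\lambda\le x\le\sqrt{N(y^2+12)/48}$. Table \ref{tab:1} gives the resulting bound on $y$ and all the solutions. At these points $a(x)=0$, apart from two pairs. For $C_{33}$, the points $(5,5)$ and $(16,19)$ have the same exponent, and they cancel since $a(16)=a(5)$ and $\chi(19)=-\chi(5)$. For $C_{40}^-$, the points $(7,7)$ and $(23,25)$ have the same exponent, and they cancel since $a(23)=-a(7)$ and $\chi(25)=\chi(7)$.

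In case (ii), a point with $x>y\ge5$ has $Q(x,y)>22/N\ge\frac12$. Hence
\[
\Theta_{N,a}\Phi-H_a\equiv\frac12a(1)q^{1/n}-\frac12\sum_{u\ge5}a(u)\chi(u)q^{u^2/n}.
\]
Both $\chi$ and $b$ vanish unless $(u,6)=1$, and $b(1)=a(1)$. Since $u^2\le n/2$, only $u=5,7,11$ can occur in the sum. It remains to see that $b(u)=-a(u)$ whenever $u^2\le n/2$ for these $u$. The cases in which $a(u)$ can be nonzero are $u=5,7$ for $E_{40}$ and $C_{44}$, $u=7$ for $C_{40}^+$, and $u=5$ for $C_{42}^\pm$. They follow from $\chi_{12}(5)=\chi_{12}(7)=\chi_{24}(7)=\chi_8(5)=-1$.

In case (iii), $\Theta_{N,a}\Phi\equiv a'(1)q^{Q(1,1)}-a'(2)q^{Q(2,1)}$. The points of the two cones with $y$ odd, $3\mid x-y$ and $Q\le\frac12$ are $(1,1)$, $(2,-1)$ and $(3,3)$, together with $(3,-3)$ for $N=21,39$, and $(5,5)$, $(7,7)$ for $N=39$. Hence
\[
\Theta_{N,a}\Phi-H_a\equiv\begin{cases}
0&(N=21),\\
\frac12\big(a'(1)q^{1/40}+a'(3)q^{9/40}\big)&(N=30),\\
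\frac12\big(a'(1)q^{1/104}-a'(3)q^{9/104}+a'(5)q^{25/104}-a'(7)q^{49/104}\big)&(N=39).
\end{cases}
\]
In each case this agrees with $G_a$.

In case (iv) with $N=36$, the points that can contribute are $(1,1)$, $(5,5)$ and $(3,1)$, and $R_1(3,1)=(15,17)$. Both $3(\Theta_{N,a}\Phi-H_a)$ and $3G_a$ are
\[
\equiv a(1)q^{1/72}-2a(5)q^{25/72}-a(3)q^{33/72}.
\]
For $N=45$ the points are $(1,1)$, $(7,7)$, $(11,11)$, $(13,13)$ and $(2,1)$, $(3,1)$, $(4,3)$. The last three have reflections $(32,33)$, $(63,65)$, $(34,35)$. Using $a(7)=a(2)$ and $a(34)=-a(11)$, we find that both $3(\Theta_{N,a}\Phi-H_a)$ and $3G_a$ are
\[
\equiv a(1)q^{1/360}-a(2)q^{49/360}+a(3)q^{129/360}+2a(13)q^{169/360}.
\]
This proves (C), and with it Theorem \ref{thm:ids}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\mathcal V$ be the span of the $\Theta_{N,a}$ with $N<48$ and $a$ in $E_N$ or $C_N$. The sum of these spaces is direct. Indeed, the square class of $N$ and the eigenvalues of the $\sigma_p$ separate all of them except $E_8$ and $E_{32}$, whose theta series have disjoint sets of exponents. So $\dim\mathcal V=76$.

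By Proposition \ref{prop:rigid}(a), $\M:=\M(\phi(q))$ is the vector space of unary theta functions $\Theta$ for which $\Theta\widehat\Phi$ is the completion of a cone sum. It is stable, by Theorem \ref{thm:zw} and Proposition \ref{prop:mock}. Cone sums have positive order. Hence every transform of an element of $\M$ has order greater than $\frac1{24}$.

\subsection{The inclusion of $\M$ in $\mathcal V$}

Write $\Theta\in\M$ as a finite sum $\sum_N\Theta_{N,a_N}$ with each $a_N$ even. Suppose that the largest $N$ is at least $48$. In any transform of $\Theta$, the coefficient of $q^{2/N}$ is the value at $1$ of the corresponding transform of $a_N$. It vanishes because $2/N\le\frac1{24}$. By Lemma \ref{lem:descent} we may replace this term by terms with smaller $N$. Repeating this, we may assume that every $N$ is less than $48$.

Next we use the constant terms. Group the terms by square classes, so that $\Theta=\sum_t\sum_{x\in\Z}b_t(x)q^{tx^2}$ with each $b_t$ periodic. For $r\in\Q$, let $I_t(r)$ be the mean value of $b_t(x)e(rtx^2)$. The value of $\Theta$ at the cusp $r$ is a nonzero multiple of $\sum_tt^{-1/2}I_t(r)$. If $4$ divides the denominator of $r$, then $r$ is equivalent to $\infty$ under $\Gamma_0(4)$, and so this sum is zero.

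Choose an integer $M\ge1$ such that every $Mt$ is an integer. For a large prime $\ell$, the Chinese remainder theorem gives
\[
I_t(r+M^2/\ell)=\Big(\frac t\ell\Big)I_t(r)\cdot\frac1\ell\sum_{x\bmod\ell}e(x^2/\ell).
\]
Distinct quadratic characters are linearly independent on large primes. Thus each $I_t(r)$ vanishes whenever $4$ divides the denominator of $r$.

Fix $t$ and regard $b_t$ as a function on $\widehat\Z=\prod_p\Z_p$. Then $I_t$ is the Fourier transform of the measure on $\Q\otimes\widehat\Z$ obtained by pushing $b_t(x)\,dx$ forward along $x\mapsto tx^2$. By what we have just shown, this measure is invariant under translation by $2\Z_2$. It is unchanged if we replace $b_t$ by its average $b_t^+$ under the group generated by the $\sigma_p$. The fibres of $x\mapsto tx^2$ are the orbits of the sign changes, so the measure determines $b_t^+$, and its support is the image of the support of $b_t^+$.

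A coset $z+2\Z_2$ lies in $t\Q_2^{\,2}$ only if $v_2(z)\le-2$, where $v_2$ is the $2$-adic valuation. Above such a coset $|x|_2$ is constant, and hence so is the $2$-adic Jacobian. We conclude:
\begin{itemize}
\item $b_t^+(x)=0$ unless $v_2(tx^2)\le-2$;
\item $b_t^+(x)$ is unchanged by any change in the $2$-adic component of $x$ that preserves $tx^2$ modulo $2\Z_2$.
\end{itemize}
The terms with $8\nmid N$ vanish wherever $v_2(tx^2)\le-2$. So the first property shows that, after rescaling $x$, a nonzero $b_t^+$ lies in $A_N$ with $N\in\{16,24,32,40\}$. It is supported on odd $x$, and also on $x\equiv2\pmod4$ if $N=32$. By the second property, its restriction to odd $x$ has period $N/2$, and so lies in $E_N$. If $N=32$, its restriction to $x\equiv2\pmod4$ has period $8$, and so lies in $E_8$.

Finally, no $N<48$ is divisible by three coprime prime powers greater than $2$. Since $a_N$ is even, the difference between $a_N$ and its average under the $\sigma_p$ is zero or lies in $C_N$. Hence $\Theta\in\mathcal V$.

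\subsection{The $53$ dimensions that occur}

By Theorem \ref{thm:ids}, $\Theta_{N,a}\in\M$ if and only if $G_a$ is of Hecke type. Each $G_a=\Theta_{N,a}\widehat\Phi-\widehat H_a$ tends to $0$ at all cusps, so Lemma \ref{lem:CM} is available.

Consider the rows of Table \ref{tab:2} other than $C_{39}$ and $C_{44}$. For $E_{40}$, assume for now that $a(5)=0$. Then $b$ is a linear combination of even Dirichlet characters modulo $n$. So $G_a(n\tau)$ is a linear combination of forms as in Lemma \ref{lem:CM}, with
\[
\epsilon(u+v\sqrt{-m})=b_0(u)(\pm1)^v,\qquad m\in\{12,24,40,48,120,168,240\},
\]
where $b_0$ runs through those characters. Each $b_0$ is itself the function $b$ of an element of the same space, so these forms are cuspidal. The seven values of $m$ are idoneal, which means that the class group of discriminant $-4m$ is killed by $2$; see \cite[\S3C]{C}. Since $\epsilon(\bar\alpha)=\epsilon(\alpha)$, every $\Xi^-$ is a character of this class group. Hence $(\Xi^-)^2=1$, and $G_a$ is of Hecke type.

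The condition $a(5)=0$ defines a hyperplane in $E_{40}$. Its orthogonal complement is spanned by $[x\equiv5\bmod10]$. This function has the frequencies $0$ and $\frac15$, so it is not an eigenvector of $L$. Thus the hyperplane is not stable. Since $\M$ is stable, it contains the image of all of $E_{40}$.

In the remaining cases with $N\notin\{36,39,44,45\}$ we have $G_a=0$. So $\M$ contains the $53$-dimensional space of Theorem \ref{thm:main}.

\subsection{The $23$ dimensions that do not occur}

In each of $C_{36},C_{39},C_{44},C_{45}$ we find an $a$ such that $G_a(n\tau)$ is a nonzero multiple of a form in Lemma \ref{lem:CM} with some $(\Xi^-)^2\ne1$.

For $C_{39}$, choose $a$ so that $b$ is a Dirichlet character, and take $m=104$. Since $h(-416)=12$, there is an ideal class character $\kappa$ of order $3$. As $(\Xi\kappa)^-=\Xi^-\kappa^2$, the characters $\Xi^-$ and $(\Xi\kappa)^-$ cannot both have trivial square.

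For $C_{44}$, again let $b$ be a Dirichlet character, and take $m=264$. On odd integers, $b$ is the product of $\chi_{-3}$ and an odd character modulo $11$. Since $19^2+264=5^4$, we have $(19+\sqrt{-264})=\mathfrak p^4$ with $\mathfrak p\bar{\mathfrak p}=(5)$. Therefore
\[
\Xi^-(\mathfrak p)^2=\frac{\Xi(\mathfrak p^4)}{\Xi(25\mathcal O)}=\frac{b(19)}{b(25)}=-1.
\]

For $C_{36}$ and $C_{45}$, take $a_3=\chi_{-3}$, and choose $a'$ so that $a'\chi_{-4}$ is a Dirichlet character. Then $(-1)^v\omega(u,v)=[3\nmid u]\cos(\pi v/3)$. With $m=n/3$, which is $24$ or $120$, the character is
\[
\epsilon(u+v\sqrt{-m})=a'(u)\chi_{-4}(u)e(uv/6),\qquad (u,m)=1.
\]
Thus $\Xi^-$ takes the value $e(1/3)$ on the ideal $(1+\sqrt{-m})$.

So none of the four spaces is contained in $\M$. We claim that each is irreducible. The operator $T$ has distinct eigenvalues on the basis of functions supported on single orbits of the sign changes. The operator $L$ has distinct eigenvalues on the basis of products of sines. The product with $j_1=j_2=1$ has no zero coordinate in the first basis. A nonzero stable subspace contains a vector of the first basis, hence this product of sines, and hence the whole first basis. This proves the claim.

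The four dimensions $4,6,5,8$ are distinct. A nonzero stable subspace of the direct sum would therefore contain one of the summands. Hence $\M$ meets this direct sum in zero, and $\M$ is exactly the space stated in the theorem.

\subsection{The functions $\psi$ and $\nu$}

By Theorem \ref{thm:zw}, both $W$ and $\tau\mapsto\tau+\frac12$ permute the completions of cone sums. Propositions \ref{prop:mock} and \ref{prop:rigid}(a) therefore give
\[
\M(\psi(q))=W\M,\qquad \M(\nu(-q))=W\{\Theta(\tau+\tfrac12):\Theta\in\M\}.
\]
The shift by $\frac12$ multiplies $a(x)$ by $e(x^2/N)$, which preserves $E_N$ and $C_N$. So the two spaces are equal. \qed

\section{Proof of Corollary \ref{cor:J}}\label{sec:cor}

By Poisson summation, $W\big(q^{(m-2k)^2/8m}J_{k,m}\big)$ is a nonzero multiple of $\Theta_{4m,a}$, where
\[
a(x)=\chi_{-4}(x)\sin(\pi kx/m).
\]
Since $a(1)\ne0$, this series has order $1/2m$. So it is not in $\M$ when $m\ge12$. If $m\le10$ is even, then $a$ is even, has period $2m$, and is supported on odd integers. Hence $a\in E_{4m}$ for $m=2,4,8$, and $a\in E_{4m}\oplus C_{4m}^+$ for $m=6,10$. If $m\le11$ is odd, we may assume that $k$ is even because $J_{k,m}=J_{m-k,m}$, and then $a\in C_{4m}$. Theorem \ref{thm:main} admits $m=3,5,7$ and excludes $m=9,11$.

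For \eqref{eq:example}, take $(k,m)=(2,5)$ and apply $W$ to $\Theta_{20,a}\widehat\Phi=\widehat H_{3/2}(w_0)$. The frequencies of $w_0$ have the form $(x/20,y/24)$, and the Fourier transform of $\chi$ is a multiple of $\chi$. In these coordinates $Q^*=x^2/40-y^2/24$, and the slanted edge of the cone is $|y|=3x/4$. By Theorem \ref{thm:zw} and Proposition \ref{prop:mock}, the two sides of \eqref{eq:example} are proportional. The coefficient of $q$ is $1$ on both sides. \qed

\end{document}
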